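\documentclass[12pt]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\proofstart}{\noindent\textit{Proof.}\ }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Cold bosons on a ring: rigorous error bars for Exact Diagonalization from an imaginary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization gives the Mott lobes of the Bose-Hubbard model on short rings. The infinite chain is then reached by a fit whose error is unknown. Here we replace the fit by rigorous two-sided error bars, valid for every repulsion, filling and ring size $M$. They are set by one extra eigenvalue of the same ring, its ground-state energy in an imaginary flux. We prove that the error bars are at most of order $1/M$ at all couplings, the critical point included. Throughout the Mott phase they decay faster than any power of $M$. Along $M=2,4,8,\dots$ they decay exponentially, at a rate proportional to the gap near the transition. The method yields certified lower bounds on the critical hopping which converge to its exact value. As an example, a three-site calculation done by hand shows that the chain at unit filling is insulating for all $U/t\ge 9$.
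\end{abstract}

\maketitle

\section{Introduction}

Bosons in an optical lattice pass from a superfluid (SF) to a Mott insulator (MI) when the repulsion $U$ grows relative to the hopping $t$~\cite{Fisher,Greiner}. In one dimension the transition at integer filling is expected to be of Berezinskii-Kosterlitz-Thouless (BKT) type. The insulating gap is then exponentially small near the critical point, and finite systems are hard to interpret.

Ravent\'os, Gra{\ss}, Lewenstein and Juli\'a-D\'iaz~\cite{Raventos} studied this problem by exact diagonalization (ED) of rings with up to 13 sites, building on Refs.~\cite{Elesin,Carrasquilla}. Their three analyses give $(t/U)_c=0.224(2)$, $0.286(17)$ and $0.3115(10)$ at unit filling. As they point out, each depends on an assumed form of the size dependence. Tensor-network studies reach much larger systems, and report $(t/U)_c=0.3048(3)$~\cite{Rams} and $(U/t)_c=3.276(2)$~\cite{Thamm}. These values also rest on extrapolations or on fits to BKT scaling.

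The rigorous literature concerns mostly strong coupling. Stability theorems give a gap for sufficiently small $t/U$~\cite{Yarotsky,DelVecchio}, and the edge of the lobe is known to first order in a truncated model~\cite{FFU}. For the fermionic Hubbard model, Grover recently proved an explicit charge gap and an exponentially weak dependence on flux at large $U$~\cite{Grover}. Finite-size criteria of Knabe type~\cite{Knabe,Gosset} need a frustration-free Hamiltonian, which the Bose-Hubbard model is not. For general local Hamiltonians no computable error bar on the spectral gap can exist~\cite{Bausch,Xu}.

In this work we show that the insulating gap of the Bose-Hubbard chain does admit such an error bar, at every coupling. Let $\Delta_M$ be the gap of a ring with $M$ sites and $\Delta$ that of the infinite chain. Theorem~\ref{thm1} states that
\begin{equation}
\Delta_M-2\pi^2T_M\le\Delta\le\Delta_M+4\pi^2T_M ,
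\label{eq:intro}
\end{equation}
and gives similar bounds for each boundary of the lobe. The energy $T_M$ is obtained from the response of the same ring to an imaginary flux, and never exceeds $t\rho/M$ at filling $\rho$. Theorem~\ref{thm2} shows that $T_M$ decays rapidly whenever $\Delta>0$, with no condition on $t/U$. We know of no earlier bound of either kind for this model. We do not improve the numerical digits of $(t/U)_c$. Our results control the step from a finite ring to the infinite chain.

Several ideas come from earlier work. Sensitivity to boundary conditions as a test for insulators goes back to Kohn~\cite{Kohn} and to Edwards and Thouless~\cite{Thouless}. Watanabe derived this insensitivity from a spectral gap for short-range systems with bounded interactions~\cite{Watanabe}. The imaginary flux is that of Hatano and Nelson~\cite{Hatano}, applied to the Mott transition in Ref.~\cite{Lehrer}. Our loop expansion adapts those for quantum spins~\cite{Toth,AN,Ueltschi}, and is close in spirit to the two-replica loops of the XY model~\cite{vEL}. Comparing a graph with its covers is a known tool for classical partition functions~\cite{Ruozzi,Csikvari}. The second inequality of Lemma~\ref{lem2} is the equilibrium case of the parabolic bound on current fluctuations of Markov processes~\cite{Pietzonka,Gingrich}. All the forms we need are proved below.

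Section~\ref{sec2} defines the model and the error bar. In Sec.~\ref{sec3} we compare a ring with the ring of twice its length. Section~\ref{sec4} contains the two theorems and their consequences for the critical point, and Sec.~\ref{sec5} the conclusions. The three-site example is worked out in the Appendix.

\section{The Bose-Hubbard ring and its thermodynamic limit}
\label{sec2}

We consider $N$ bosons on a ring of $M$ sites,
\begin{equation}
\hat H=-t\sum_{x=1}^{M}\bigl(\hat a^\dagger_{x+1}\hat a_x+\hat a^\dagger_x\hat a_{x+1}\bigr)+\frac U2\sum_{x=1}^M\hat n_x(\hat n_x-1),\qquad t,U>0 .
\end{equation}
The occupation numbers are not truncated.

\subsection{Boundary conditions}

A state is a symmetric function $\psi$ of the positions $\bx\in\{1,\dots,M\}^N$. A \emph{hop} $h:\bx\to\bx'$ moves one particle one step to the right or to the left. The two directions count as different hops even when $M\le2$. We call the bond from $M$ to $1$ the \emph{seam}, and set $\nu_h=\pm1$ if $h$ crosses it to the right or to the left, and $\nu_h=0$ otherwise. For complex $w$ let
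\begin{equation}
\bigl(H_M(w)\psi\bigr)(\bx)=U\sum_{i<j}\delta_{x_i,x_j}\,\psi(\bx)-t\sum_{h:\bx\to\bx'}\ee^{w\nu_h}\psi(\bx') .
\label{eq:Hw}
\end{equation}
We write $E_M(N;w)$ for the smallest real part of an eigenvalue, and $E_M(N)=E_M(N;0)$. The choice $w=\ii\varphi$ is an ordinary flux, and $w=\sigma\in\mathbb R$ is an imaginary flux. The energy has period $2\pi\ii$, and is invariant under $w\to-w$ (reflection) and $w\to\bar w$.

For real $\sigma$ the matrix \eqref{eq:Hw} is irreducible, with non-positive off-diagonal entries. By the Perron-Frobenius theorem, $E_M(N;\sigma)$ is a simple eigenvalue with a positive eigenvector. This holds also on the space of all functions of $\bx$, since the positive eigenvector there is symmetric. Thus $E_M(N;\sigma)$ is the decay rate, as $\beta\to\infty$, of the sum of all entries of $\ee^{-\beta H_M(\sigma)}$. Expanding in paths shows that these entries are log-convex in $\sigma$, and that they dominate the entries at $\sigma+\ii\varphi$ in modulus. Hence
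\begin{equation}
E_M(N;\sigma+\ii\varphi)\ge E_M(N;\sigma),\qquad E_M(N;\sigma)\ \text{is non-increasing in }|\sigma| .
\label{eq:mono}
\end{equation}

A diagonal similarity transformation spreads the boundary factor evenly, so that every hop carries $\ee^{\pm w/M}$. For $w=\sigma$ the Hermitian part is then $\hat H$ with $t$ replaced by $t\cosh(\sigma/M)$. The hopping term of $\hat H$ has norm $2tN$, so
\begin{equation}
E_M(N)-E_M(N;\sigma)\le 2tN\bigl[\cosh(\sigma/M)-1\bigr]\le 2tN\sigma^2/M^2\qquad(|\sigma|\le M).
\label{eq:fsum}
\end{equation}

\subsection{Useful quantities}

For rational $\rho$, the energy per site $\cE(\rho)=\lim E_M(\rho M)/M$ exists and is convex. To recall why, let $E^{\rm o}_M(N)$ be the energy of the open chain. Its ground state is positive, and each bond of the ring carries an energy of at least $-2t\rho$. Therefore $E_M\le E^{\rm o}_M\le E_M+2t\rho$. Product states show that $E^{\rm o}_M(N)$ is subadditive in $(M,N)$, which gives both claims.

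The boundaries of the lobe in the infinite chain are the right and left derivatives $\mu^\pm$ of $\cE$ at $\rho$. The insulating gap is $\Delta=\mu^+-\mu^-\ge0$, and the chain is a MI when $\Delta>0$. ED gives instead
\begin{equation}
\mu_M^\pm=\pm\bigl[E_M(N\pm1)-E_M(N)\bigr],\qquad \Delta_M=\mu_M^+-\mu_M^-,\qquad N=\rho M .
\end{equation}
The error bar is set by
\begin{equation}
T_M=\min\left\{\frac{tN}{M^2},\ \inf_{\sigma>\pi/\sqrt3}\ \frac{E_M(N)-E_M(N;\sigma)}{\sigma^2-\pi^2/3}\right\}.
\label{eq:T}
\end{equation}
Any single $\sigma$ gives a valid upper bound on $T_M$. Its cost is one more extremal eigenvalue of a sparse matrix of the same size as $\hat H$.

\section{Doubling a ring}
\label{sec3}

\subsection{Energy inequalities}

\begin{lemma}\label{lem1}
Let $L\ge1$, $N,N'\ge0$ and $\sigma,\varphi\in\mathbb R$.

\noindent{\rm(a)} If $|N-N'|\le1$, then $E_{2L}(N+N';2\sigma)\ge E_L(N;\sigma)+E_L(N';\sigma)$.

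\noindent{\rm(b)} $E_{2L}(N+N')\le E_L(N;\ii\varphi)+E_L(N';\ii\varphi+\ii\pi)$.

\noindent{\rm(c)} For $N\ge1$ particles, at most one eigenvalue of $H_L(\sigma+\ii\varphi)$, counted with algebraic multiplicity, has real part smaller than $\frac12[E_L(N+1;\sigma)+E_L(N-1;\sigma)]$.
\end{lemma}

The proof takes the next two subsections. The idea is to regard two rings of length $L$ and one ring of length $2L$ as the same two-component system with different seams.

\subsection{Two colours and their loops}

Put $n$ bosons on a ring of $L$ sites and give each a colour, 1 or 2. Only particles of equal colour interact. In a hop, the $2\times2$ matrix $\Gamma^{\nu_h}$ acts on the colour of the moving particle. Call this Hamiltonian $H_\Gamma$, and let $\mathsf X,\mathsf Z$ be the Pauli matrices. We use three choices:
\begin{itemize}
\item $\Gamma=\ee^{w}\mathbf 1$ gives two independent rings with parameter $w$.
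\item $\Gamma=\ee^{\ii\varphi}\mathsf Z$ gives two independent rings with fluxes $\varphi$ and $\varphi+\pi$.
\item $\Gamma=\ee^{\sigma}\mathsf X$ gives one ring of $2L$ sites, in which two bonds carry the parameter $\sigma$. This matrix is similar to $H_{2L}(2\sigma)$.
\end{itemize}

Let $\Pi_{ij}$ exchange the colours of particles $i$ and $j$, and let $Q_{ij}=|b\rangle\langle b|$ with $|b\rangle=|12\rangle+|21\rangle$. The projector onto equal colours is $1-\frac12Q_{ij}-\frac12(1-\Pi_{ij})$. On bosonic states $\delta_{x_i,x_j}\Pi_{ij}=\delta_{x_i,x_j}$. On these states the interaction therefore equals
\begin{equation}
U\sum_{i<j}\delta_{x_i,x_j}-\frac U2\sum_{i<j}\delta_{x_i,x_j}Q_{ij}.
\label{eq:split}
\end{equation}

We expand $\ee^{-\beta H_\Gamma}$ in the hopping and in the second term of \eqref{eq:split}. The series converges absolutely, because the space is finite-dimensional. A \emph{history} $\omega$ consists of initial positions and a finite time-ordered list of events in $(0,\beta)$. An event is a hop, or a \emph{contact} between two particles on the same site. Histories carry the positive measure
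\begin{equation}
\dd\omega=t^{\#\text{hops}}\,(U/2)^{\#\text{contacts}}\exp\Bigl(-U\int_0^\beta\sum_{i<j}\delta_{x_i(\tau),x_j(\tau)}\,\dd\tau\Bigr)\prod_k\dd\tau_k ,
\end{equation}
which does not involve the colours. For bosonic states $\Phi,\Phi'$,
\begin{equation}
I_\Gamma(\Phi',\Phi):=\langle\Phi'|\ee^{-\beta H_\Gamma}|\Phi\rangle=\int\dd\omega\sum_{\text{colourings}}\overline{\Phi'(\text{top})}\,\Phi(\text{bottom})\prod_{h\text{ on the seam}}\bigl(\Gamma^{\nu_h}\bigr)_{c_hc_h'} .
\label{eq:loops}
\end{equation}
Here top and bottom are the coloured configurations at the two ends of the time interval, and $c_h,c'_h$ are the colours on the two sides of the hop. The colour of a world line can change only at the seam or at a contact. At a contact the two incoming lines must have opposite colours, and so must the two outgoing lines. There is no other condition.

At every contact, join the two incoming lines to each other, and also the two outgoing lines. The history splits into curves that can be coloured independently. A curve reverses its direction in time, and flips its colour, at each such joint. It is one of three kinds:
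\begin{itemize}
\item a \emph{loop}, which is closed and has an even number of joints;
\item a \emph{through strand}, which runs from bottom to top and has an even number of joints;
\item a \emph{returning strand}, which has both ends on the same boundary and an odd number of joints.
\end{itemize}
Each strand has exactly two colourings. For diagonal $\Gamma$, so has each loop. For $\Gamma=\ee^\sigma\mathsf X$, a loop has two colourings if it crosses the seam an even number of times, and none otherwise. Let $m$ be the number of through strands and $k$ the number of other curves. The scalar factor $\ee^w$ in $\Gamma$ contributes $\ee^{wW}$ with $W=\sum_h\nu_h$, whatever the colouring.

\subsection{Proof of Lemma~\ref{lem1}}

Let $\Omega$ be the constant function 1. Let $\Omega_d$ be the indicator that colour 1 has $d$ more particles than colour 2.

(a) Take $n=N+N'$. For $\Gamma=\ee^\sigma\mathbf 1$ the two ends of a returning strand have opposite colours, so only through strands contribute to $d$. Hence
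\begin{equation}
I_{\ee^\sigma\mathbf 1}(\Omega_d,\Omega_d)=\int\dd\omega\ \ee^{\sigma W}\,2^k\binom{m}{(m+d)/2}.
\label{eq:binom}
\end{equation}
The decay rate of the left side is $E_L(\frac{n+d}2;\sigma)+E_L(\frac{n-d}2;\sigma)$. The right side is largest at $d_0=N-N'$, since $|d_0|\le1$. For $\Gamma=\ee^\sigma\mathsf X$ a history has $2^{k+m}$ colourings or none. Therefore
\[
I_{\ee^\sigma\mathsf X}(\Omega,\Omega)\le I_{\ee^\sigma\mathbf 1}(\Omega,\Omega)\le(n+1)\,I_{\ee^\sigma\mathbf 1}(\Omega_{d_0},\Omega_{d_0}).
\]
Comparing decay rates gives (a).

(b) For $\Gamma=\ee^{\ii\varphi}\mathsf Z$, consider a loop that crosses the seam $p$ times with colour 1 and $p'$ times with colour 2. Its two colourings sum to $(-1)^{p}+(-1)^{p'}$. This vanishes if $p+p'$ is odd, and has modulus 2 otherwise. Each colouring of a strand contributes only a sign. It follows that
\[
|I_{\ee^{\ii\varphi}\mathsf Z}(\Phi',\Phi)|\le\|\Phi'\|_\infty\|\Phi\|_\infty\,I_{\mathsf X}(\Omega,\Omega).
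\]
So no eigenvalue of $H_{\ee^{\ii\varphi}\mathsf Z}$ lies below $E_{2L}(n)$. The right side of (b) is one of these eigenvalues.

(c) Take $n=2N$ and $\Gamma=\ee^{\sigma+\ii\varphi}\mathbf 1$. Let $\Phi,\Phi'$ be supported on $d=0$ and odd under the global exchange of the two colours. Such states form an invariant subspace, the antisymmetric square of the $N$-boson space. The eigenvalues on it are $\lambda_r+\lambda_s$ with $r<s$, where the $\lambda_r$ are the eigenvalues of $H_L(\sigma+\ii\varphi)$.

If $m=0$, flipping all strands attached to the bottom changes the sign of $\Phi(\text{bottom})$ and nothing else in \eqref{eq:loops}. These histories contribute zero. Otherwise $m\ge2$ is even, and $\binom m{m/2}\le2\binom m{m/2+1}$. By \eqref{eq:binom},
\[
|I_\Gamma(\Phi',\Phi)|\le2\|\Phi'\|_\infty\|\Phi\|_\infty\,I_{\ee^\sigma\mathbf 1}(\Omega_2,\Omega_2).
\]
Hence ${\rm Re}(\lambda_r+\lambda_s)\ge E_L(N+1;\sigma)+E_L(N-1;\sigma)$ for all $r<s$, which gives (c).\proofend

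\subsection{Real and imaginary flux}

Lemma~\ref{lem1} bounds the cost of doubling by a real flux, while it carries an imaginary flux from a small ring to a large one. The next lemma links the two.

\begin{lemma}\label{lem2}
For all $L,N$ there is a number $A\in[0,tN/L^2]$ such that, for all real $\varphi$ and $\sigma$,
\begin{equation}
E_L(N;\ii\varphi)-E_L(N)\le A\varphi^2,\qquad E_L(N)-E_L(N;\sigma)\ge A\sigma^2 .
\end{equation}
\end{lemma}

\proofstart Let $\psi>0$ be the normalized ground state at $w=0$. For a hop $h:\bx\to\bx'$ put $\gamma_h=t\psi(\bx)\psi(\bx')$ and $\nabla_hF=F(\bx')-F(\bx)$. Define
\[
A=\min_F\ \frac12\sum_h\gamma_h\,(\nu_h+\nabla_hF)^2 ,
\]
where $F$ is real and symmetric and the sum runs over all hops from all configurations. The choice $F=\sum_ix_i/L$ gives $\nu_h+\nabla_hF=\pm1/L$. Since $\sum_h\gamma_h\le2tN$, we get $A\le tN/L^2$.

With the optimal $F$, the trial state $\psi\,\ee^{\ii\varphi F}$ gives
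\[
E_L(N;\ii\varphi)-E_L(N)\le\sum_h\gamma_h\bigl[1-\cos\bigl(\varphi(\nu_h+\nabla_hF)\bigr)\bigr]\le A\varphi^2 .
\]

Next, write the positive eigenvector of $H_L(\sigma)$ as $\psi\,\ee^{G}$. Divide each of the eigenvalue equations, at $0$ and at $\sigma$, by its eigenvector. Subtract them, multiply by $\psi(\bx)^2$ and sum over $\bx$. This gives
\[
E_L(N)-E_L(N;\sigma)=\sum_h\gamma_h\bigl(\ee^{\sigma\nu_h+\nabla_hG}-1\bigr)=\sum_h\gamma_h\bigl[\cosh(\sigma\nu_h+\nabla_hG)-1\bigr],
\]
where the last step pairs each hop with its reverse. Since $\cosh y-1\ge y^2/2$, the sum is at least $A\sigma^2$.\proofend

Up to normalization, $A$ is Kohn's stiffness of the ring.

\section{Results for the boundary of the Mott insulator}
\label{sec4}

\subsection{Error bars for the insulating gap}

\begin{theorem}\label{thm1}
For all $t,U>0$ and all $M,N\ge1$, at filling $\rho=N/M$,
\begin{align}
0\le M\cE(\rho)-E_M(N)&\le\tfrac{\pi^2}{3}T_M,\label{eq:energy}\\
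-\pi^2T_M\le\pm(\mu^\pm-\mu^\pm_M)&\le2\pi^2T_M,\label{eq:mu}\\
-2\pi^2T_M\le\Delta-\Delta_M&\le4\pi^2T_M.\label{eq:gap}
\end{align}
\end{theorem}

\proofstart Consider the rings with $L_j=2^jM$ sites and $N_j=2^jN$ particles. Let $A_j$ be their stiffness from Lemma~\ref{lem2}, and put
\[
B=\sup_{j\ge0}2^jA_j\le tN/M^2,\qquad \varepsilon_j=E_{L_{j+1}}(N_{j+1})-2E_{L_j}(N_j).
\]

\emph{Energy.} Lemma~\ref{lem1}(a), Lemma~\ref{lem1}(b) at $\varphi=\pi/2$, and Lemma~\ref{lem2} give
\begin{equation}
0\le\varepsilon_j\le2\bigl[E_{L_j}(N_j;\ii\pi/2)-E_{L_j}(N_j)\bigr]\le\tfrac{\pi^2}2A_j .
\label{eq:eps}
\end{equation}
The energy per site therefore increases with $j$, and
\begin{equation}
0\le M\cE(\rho)-E_M(N)=\sum_{j\ge0}2^{-j-1}\varepsilon_j\le\tfrac{\pi^2}3B .
\label{eq:casimir}
\end{equation}

\emph{Stiffness of all the larger rings.} Iterating Lemma~\ref{lem1}(a) gives $E_{L_j}(N_j;2^j\sigma)\ge2^jE_M(N;\sigma)$. Also $E_{L_j}(N_j)\le L_j\cE(\rho)$. Lemma~\ref{lem2} at imaginary flux $2^j\sigma$ now yields
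\begin{equation}
2^jA_j\,\sigma^2\le M\cE(\rho)-E_M(N;\sigma).
\label{eq:stiff}
\end{equation}
Taking the supremum over $j$ and inserting \eqref{eq:casimir}, we find
\[
B\sigma^2\le\tfrac{\pi^2}3B+E_M(N)-E_M(N;\sigma).
\]
As $B$ is finite, this shows $B\le T_M$, and \eqref{eq:energy} follows.

\emph{Chemical potentials.} By Lemma~\ref{lem1}(a), Lemma~\ref{lem1}(b) at $\varphi=0$, and Lemma~\ref{lem2},
\[
0\le E_{L_{j+1}}(2N_j\pm1)-E_{L_j}(N_j\pm1)-E_{L_j}(N_j)\le\pi^2A_j .
\]
Subtracting $\varepsilon_j$ gives
\begin{equation}
-\varepsilon_j\le\pm\bigl(\mu^\pm_{L_{j+1}}-\mu^\pm_{L_j}\bigr)\le\pi^2A_j .
\label{eq:step}
\end{equation}
Now apply \eqref{eq:energy} on the ring $L_j$, with $N_j$ and with $N_j\pm1$ particles. It shows that $\mu^\pm_{L_j}$ differs from $\pm L_j[\cE(\rho\pm1/L_j)-\cE(\rho)]$ by $O(1/L_j)$. Hence $\mu^\pm_{L_j}\to\mu^\pm$. Summing \eqref{eq:step} over $j$, with $\sum_j\varepsilon_j\le\pi^2B$ and $\sum_jA_j\le2B$, proves \eqref{eq:mu}. Adding the two cases proves \eqref{eq:gap}.\proofend

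Since $T_M\le t\rho/M$, the ED gap converges at least as $1/M$, uniformly in $U$. Neither this power nor the constant $2\pi^2$ can be improved in a bound valid for all $U$ and $\rho$. Indeed, for $\rho<1$ and $U\to\infty$ the bosons become free fermions, and $\Delta_M\to4t\sin(\pi\rho)\tan(\pi/2M)$. Using \eqref{eq:gap} on arbitrarily large rings, we see that $\Delta\to0$ in this limit. The ratio of the limiting $\Delta_M$ to $2\pi^2t\rho/M$ tends to 1 for large $M$ and small $\rho$.

Deep in the MI the error bar is far smaller. At integer filling and fixed $M$, the flux enters perturbation theory only through closed sequences of hops that carry charge around the ring. These need at least $M$ hops, so $T_M/U=O\bigl((t/U)^M\bigr)$. We now show that fast convergence holds in the entire phase.

\subsection{Finite-size effects in the Mott phase}

From here on the filling is an integer $q\ge1$.

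\begin{theorem}\label{thm2}
Suppose that $\Delta>0$, and let $\delta=\min\{\Delta,tq\}$. If $L$ is an integer with $x:=L\delta/(tq)\ge3\times10^6$, then
\begin{equation}
T_{2^jL}\le\delta\exp\bigl(-2^j\sqrt x/80\bigr),\qquad j=0,1,2,\dots
\label{eq:thm2}
\end{equation}
In particular, for every $M\ge3\times10^6\,tq/\delta$,
\begin{equation}
T_M\le\delta\exp\Bigl(-\frac1{80}\sqrt{\frac{M\delta}{tq}}\Bigr),
\end{equation}
and if $M$ is also a power of two,
\begin{equation}
T_M\le\delta\exp\Bigl(-\frac{M\delta}{2\times10^5\,tq}\Bigr).
\label{eq:exp}
\end{equation}
\end{theorem}

The constants are not optimized, and in practice one computes $T_M$ from \eqref{eq:T}. What matters here is that they are absolute. The bounds hold arbitrarily close to the transition, where the convergence length in \eqref{eq:exp} is of order $tq/\Delta$. This is the expected order of the correlation length.

For the proof, put $N=qL$ and
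\begin{align*}
D_L(\sigma)&=L\cE(q)-E_L(N;\sigma),\\
g_L(\sigma)&=E_L(N+1;\sigma)+E_L(N-1;\sigma)-2L\cE(q).
\end{align*}
By \eqref{eq:mono} and \eqref{eq:energy}, $D_L$ is non-negative and non-decreasing in $|\sigma|$, while $g_L$ is non-increasing in $|\sigma|$. Lemma~\ref{lem1}(a) gives
\begin{equation}
D_{2L}(2\sigma)\le2D_L(\sigma),\qquad g_{2L}(2\sigma)\ge g_L(\sigma)-2D_L(\sigma).
\label{eq:rec}
\end{equation}
The next lemma compensates for the factor 2. If $D_L$ is small compared with the gap at some imaginary flux, it is exponentially smaller at weaker flux.

\begin{lemma}\label{lem3}
Let $S\ge17$ and $\delta>0$. If $D_L(S)\le\delta/100$ and $g_L(S)\ge\delta/2$, then
\[
D_L(\sigma)\le\delta\,\ee^{\sigma+13-S}\qquad\text{for }3\le\sigma\le S-14 .
\]
\end{lemma}

\proofstart We use three standard facts~\cite{Ransford}. The logarithm of the spectral radius of an analytic matrix function is subharmonic. A non-negative superharmonic function on a disc is the sum of a non-negative harmonic function and the Green potential of a positive measure. A non-negative harmonic function on a disc of radius $R$ is at most $(R+r)/(R-r)$ times its central value at distance $r$ from the centre.

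Let $v(w)=E_L(N;w)-E_L(N;S)$. The first fact, applied to $\ee^{-H_L(w)}$, shows that the continuous function $v$ is superharmonic. In the strip $|{\rm Re}\,w|\le S$ we have $v\ge0$ by \eqref{eq:mono}, and $v\le D_L(S)\le\delta/100$ on the real axis. At any point of the strip where $v(w)<\delta/4$,
\[
E_L(N;w)<L\cE(q)+\tfrac12g_L({\rm Re}\,w).
\]
By Lemma~\ref{lem1}(c), the eigenvalue of smallest real part is then unique and simple, and so analytic near $w$.

\emph{Step 1: a vertical line on which $v$ is small.} On the disc of radius 12 centred at $w_0=S-12$, write $v=v_0+\int\mathcal G(\cdot,\zeta)\,\dd\lambda(\zeta)$. Here $v_0\ge0$ is harmonic, $\mathcal G$ is the Green function of the disc and $\lambda\ge0$. Consider the rectangle $|{\rm Re}\,w-w_0|\le\frac12$, $|{\rm Im}\,w|\le\pi$, which lies within distance 4 of $w_0$. On it, $v_0\le2v_0(w_0)$, and $\mathcal G(w,\zeta)\le3\mathcal G(w_0,\zeta)$ whenever $|\zeta-w_0|\ge8$. For $|\zeta-w_0|<8$ we have
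\[
\mathcal G(w_0,\zeta)\ge\ln\tfrac32,\qquad \mathcal G(w,\zeta)\le\ln\frac{24}{|{\rm Re}\,w-{\rm Re}\,\zeta|}.
\]
The integral of the last expression over a unit interval of ${\rm Re}\,w$ is at most $1+\ln48<13\ln\frac32$. Adding the contributions,
\[
\int_{w_0-1/2}^{w_0+1/2}\max_\varphi v(\sigma+\ii\varphi)\,\dd\sigma\le13\,v(w_0)\le0.13\,\delta .
\]
So there is a $\sigma_1\in[S-12.5,S-11.5]$ with $v\le0.13\,\delta$ on the whole line ${\rm Re}\,w=\sigma_1$.

\emph{Step 2: $v$ is harmonic for $|{\rm Re}\,w|<\sigma_1$.} Let $\bar v(\sigma)$ be the mean of $v(\sigma+\ii\varphi)$ over $\varphi$. It is even, and it is concave because $v$ is superharmonic and periodic. Near the line of Step 1, $v$ is the real part of a periodic analytic function, so $\bar v$ is constant near $\sigma_1$. It is therefore constant on $[-\sigma_1,\sigma_1]$, with a value $\bar v\le0.13\,\delta$. But $-\bar v''$ is the average over $\varphi$ of the positive measure $-\nabla^2v$. Hence this measure vanishes for $|{\rm Re}\,w|<\sigma_1$.

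\emph{Step 3: Fourier expansion.} By the symmetries of $v$,
\[
v(\sigma+\ii\varphi)=\bar v+\sum_{k\ge1}b_k\cosh(k\sigma)\cos(k\varphi),\qquad|\sigma|<\sigma_1 .
\]
Since $v\ge0$, we have $|b_k|\cosh(k\sigma_1)\le2\bar v$. For $0\le\sigma\le S-14$ we have $\sigma_1-\sigma\ge1.5$, and thus
\[
E_L(N)-E_L(N;\sigma)\le4\bar v\sum_{k\ge1}\ee^{-k(\sigma_1-\sigma)}\le0.67\,\delta\,\ee^{\sigma+12.5-S}.
\]
For $\sigma\ge3$, Eqs.~\eqref{eq:T} and \eqref{eq:energy} give $D_L(0)\le0.58\,[E_L(N)-E_L(N;\sigma)]$. The claim follows because $1.58\times0.67<\ee^{1/2}$.\proofend

\noindent\textit{Proof of Theorem~\ref{thm2}.}\ Let $\kappa=tq/L=\delta/x$ and $S_0=\sqrt x/20$. Then $84\le S_0\le L$ and $\kappa S_0^2=\delta/400$. By \eqref{eq:energy} and \eqref{eq:fsum},
\[
D_L(S_0)\le(\pi^2/3+2S_0^2)\kappa\le\delta/100 .
\]
Using \eqref{eq:energy} with $N\pm1$ particles and the convexity of $\cE$, we get $g_L(0)\ge\Delta-2\pi^2\kappa/3$. Then \eqref{eq:fsum} gives
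\[
g_L(S_0)\ge\Delta-(2\pi^2/3+4S_0^2)\kappa\ge0.9\,\delta .
\]

Now set $L_j=2^jL$ and $S_{j+1}=2(S_j-20-j)$. Since $\sum_i2^{-i}(20+i)=42$, we have $S_j\ge2^j(S_0-42)\ge2^{j-1}S_0$. Suppose that the hypotheses of Lemma~\ref{lem3} hold for $(L_j,S_j)$. The lemma gives $D_{L_j}(S_{j+1}/2)\le\delta\,\ee^{-7-j}$, and \eqref{eq:rec} yields
\[
D_{L_{j+1}}(S_{j+1})\le2\delta\,\ee^{-7-j},\qquad g_{L_{j+1}}(S_{j+1})\ge g_{L_j}(S_j)-2\delta\,\ee^{-7-j}.
\]
As $\sum_j2\ee^{-7-j}<0.003$, the hypotheses hold for every $j$. Lemma~\ref{lem3} at $\sigma=3$ then gives
\[
T_{L_j}\le D_{L_j}(3)\le\delta\,\ee^{16-S_j}\le\delta\,\ee^{-S_j/2},
\]
which implies \eqref{eq:thm2}. The bound for general $M$ is the case $j=0$. For \eqref{eq:exp}, take $L$ to be the smallest admissible power of two. Then $\sqrt x<2450$ and $2^j\sqrt x=M\delta/(tq\sqrt x)$.\proofend

\subsection{The critical point}

At fixed $U$ and $q$, let $t_c$ be the infimum of the $t>0$ with $\Delta=0$. Let $t_M$ be the infimum of the $t>0$ with $\Delta_M\le2\pi^2T_M$. An empty set has infimum $+\infty$. The number $t_M$ is determined by a single ring.

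\begin{corollary}
{\rm(i)} Wherever $\Delta=0$, every ring satisfies $\Delta_M\le2\pi^2T_M\le2\pi^2tq/M$.

\noindent{\rm(ii)} For every $M$ we have $t_M\le t_c$, and $t_M\to t_c$ as $M\to\infty$.
\end{corollary}

\proofstart Part (i) and the bound $t_M\le t_c$ follow from \eqref{eq:gap}. By the same equation, $\Delta_M\to\Delta$ uniformly on bounded intervals of $t$. So $\Delta$ is continuous, with $\Delta=U$ at $t=0$. For $t'<t_c$ it has a positive minimum on $[0,t']$. On that interval $\Delta_M-2\pi^2T_M\ge\Delta-6\pi^2t'q/M$, which is positive for large $M$. Hence $t_M\ge t'$ for large $M$.\proofend

The scaling analysis of Ref.~\cite{Raventos} collapses the curves $M^b\Delta_M$ with a fitted $b=0.987(1)$, and attributes the deviation from the expected $b=1$ to the small sizes. Part (i) proves that no $b<1$ can be the asymptotic exponent.

For very small rings it pays to treat the first doubling separately. In the proof of Theorem~\ref{thm1}, let $B'=\sup_{j\ge1}2^jA_j$, and abbreviate $E(w)=E_M(N;w)$. Equations~\eqref{eq:eps} and \eqref{eq:casimir} give $M\cE\le E(\ii\pi/2)+\pi^2B'/12$. Then \eqref{eq:stiff} gives $B'(\sigma^2-\pi^2/12)\le E(\ii\pi/2)-E(\sigma)$. Finally, \eqref{eq:step} gives $\Delta\ge\Delta_M-2\varepsilon_0-\pi^2B'$. For $\sigma^2>\pi^2/12$ we obtain
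\begin{equation}
\Delta\ge\Delta_M-4\bigl[E(\ii\pi/2)-E(0)\bigr]-\frac{\pi^2}{\sigma^2-\pi^2/12}\bigl[E(\ii\pi/2)-E(\sigma)\bigr].
\label{eq:refined}
\end{equation}
In the Appendix we evaluate this for $M=3$ and $q=1$, with the result
\begin{equation}
\Delta\ge U/30\qquad\text{for all }t\le U/9 .
\label{eq:nine}
\end{equation}
This is well short of the numerical value $(t/U)_c\approx0.305$, as one expects from three sites. By the corollary, larger rings remove the difference.

\section{Conclusions}
\label{sec5}

We have shown that a single finite ring determines the Mott lobes of the infinite Bose-Hubbard chain within a computable error. The ring's response to an imaginary flux bounds the stiffness of all the rings obtained from it by doubling. That stiffness in turn bounds every later change of the energy and of the chemical potentials. The resulting error is at most of order $1/M$ everywhere, and smaller than any power of $M$ in the whole insulating phase.

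Two questions are not settled here. The method certifies that a given coupling is insulating, but on the superfluid side it only gives arbitrarily small upper bounds on the gap. It therefore gives no upper bound on $t_c$, and it does not establish the BKT form of the gap. In addition, we have proved a pure exponential rate only along doubling sequences of sizes. For general $M$ the proved rate is a stretched exponential.

\appendix
\section{The three-site ring}

Take $M=N=3$ and $\ee^\sigma=27$. Then $\sigma^2-\pi^2/12>10>\pi^2$, so \eqref{eq:refined} implies
\begin{equation}
\Delta\ge E_3(4)+E_3(2)+2E_3(3)+E_3(3;\sigma)-5E_3(3;\ii\pi/2).
\label{eq:three}
\end{equation}
With the flux spread evenly, \eqref{eq:Hw} preserves the wave functions that depend only on the occupation pattern up to rotation. At zero flux we may also identify mirror images. Counting hops gives
\[
H^{(2)}=\begin{pmatrix}U&-4t\\-2t&-2t\end{pmatrix},\qquad
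H^{(4)}=\begin{pmatrix}U-4t&-2t&-2t&0\\-4t&2U&-4t&0\\-3t&-3t&3U-t&-t\\0&0&-8t&6U\end{pmatrix}
\]
on the patterns $(200),(110)$ and $(211),(220),(310),(400)$. For three particles, with $z=\ee^w$ and components $(\psi_{111},\ee^{w/3}\psi_{210},\ee^{-w/3}\psi_{120},\psi_{300})$,
\[
H^{(3)}(z)=\begin{pmatrix}0&-3t&-3t&0\\-2t&U&-3tz&-t\\-2t&-3t/z&U&-t\\0&-3t&-3t&3U\end{pmatrix}.
\]

If the off-diagonal entries are non-positive, every positive vector $y$ gives the Collatz-Wielandt bound $E\ge\min_k(Hy)_k/y_k$. We use the following vectors.
\begin{center}
\begin{tabular}{llcc}
\hline
Matrix & $y$ & bound at $U=9t$ & bound at $t=0$\\
\hline
$H^{(4)}$ & $(100,34,19,4)$ & $3.94\,t$ & $U$\\
$H^{(2)}$ & $(343,1000)$ & $-2.69\,t$ & $0$\\
$H^{(3)}(1)$ & $(1000,270,270,57)$ & $-1.62\,t$ & $0$\\
$H^{(3)}(27)$ & $(1000,1220,172,135)$ & $-4.21\,t$ & $0$\\
\hline
\end{tabular}
\end{center}

For $|z|=1$, the matrix $H^{(3)}(z)$ is self-adjoint for the scalar product with weights $(2,3,3,1)$. The trial vector $(100,\,22+6\ii,\,22-6\ii,\,5)$ gives
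\[
E_3(3;\ii\pi/2)\le\frac{3195\,U-58872\,t}{23145},
\]
which is below $-1.30\,t$ at $U=9t$.

With these five vectors fixed, the lower bound on the right side of \eqref{eq:three} is a sum of minima of linear functions of $t$. It is therefore concave in $t$. At $t=0$ it exceeds $0.3\,U$. At $t=U/9$ it is at least
\[
(3.94-2.69-3.24-4.21+6.50)\,t=0.30\,t=U/30 .
\]
This proves \eqref{eq:nine}.

\end{document}
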